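\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}

\title[On the number of convolutions needed for the (FRS) property]
{On the number of convolutions needed to make an algebraic morphism (FRS)}
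\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi:X\to G$ be a dominant morphism from a smooth variety to a
connected algebraic group in characteristic zero. Glazer and Hendel proved that
high convolution powers of $\varphi$ are flat with reduced fibers of rational
singularities, or (FRS). We determine how many factors are needed to make every
convolution of copies of $\varphi$ and its pointwise inverse (FRS), up to an
additive constant depending only on $\dim G$. If $G$ is commutative, or if
$\varphi$ is conjugation equivariant, we do the same for the powers of $\varphi$
alone, and the answer is the reciprocal of a log canonical threshold. We also
give an explicit bound which is tight on every group, show that the minimal
exponents of the fibers grow linearly, and characterize the morphisms from
possibly singular varieties which have an (FRS) convolution power.
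\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, and let $G$ be a
connected algebraic $K$-group of dimension $r\geq1$, with Lie algebra $\g$. All
varieties are irreducible. This paper concerns the following two notions.

\begin{defn}[\cite{GH19,AA16}]~
\begin{enumerate}
\item The \emph{convolution} of $\varphi:X\to G$ and $\psi:Y\to G$ is the
morphism $\varphi*\psi:X\times Y\to G$ sending $(x,y)$ to $\varphi(x)\psi(y)$.
We write $\varphi^{*n}$ for the convolution of $n$ copies of $\varphi$, and put
$\check\varphi(x)=\varphi(x)^{-1}$.
\item A morphism is \emph{(FRS)} if it is flat and its fibers are reduced with
rational singularities.
\end{enumerate}
\end{defn}

Aizenbud and Avni \cite[Theorem 3.4]{AA16} showed that a morphism of smooth
varieties is (FRS) exactly when it pushes smooth, compactly supported $p$-adic
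measures to measures with continuous density. Glazer and Hendel
\cite[Theorem A]{GH21} proved that if $X$ is smooth and $\varphi:X\to G$ is
dominant, then $\varphi^{*n}$ is (FRS) for all large $n$.

Let $N(\varphi)$ be the least $n$ such that $\varphi^{*n}$ is (FRS). Let
$N^{\pm}(\varphi)\geq N(\varphi)$ be the least $n$ such that
$\psi_1*\dots*\psi_n$ is (FRS) for every choice of
$\psi_j\in\{\varphi,\check\varphi\}$. For smooth $X$, further convolutions
preserve the (FRS) property \cite[Corollary 3.3]{GH19}.

\begin{question}\label{q:main}~
\begin{enumerate}
\item What are $N(\varphi)$ and $N^{\pm}(\varphi)$, in terms of the geometry of
$\varphi$?
\item Do the fibers continue to improve once their singularities are rational?
\item Exactly which morphisms have an (FRS) convolution power?
\end{enumerate}
\end{question}

Two upper bounds are known to us. Glazer, Hendel and Sodin \cite{GHS} showed,
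for morphisms defined over number fields, that $\varphi^{*n}$ is (FRS) if
\begin{equation}\label{eq:GHS}
n>1+1/\lct(\cJ_\varphi),
\end{equation}
where $\cJ_\varphi$ is the ideal of $r\times r$ minors of $d\varphi$ and $\lct$
is the log canonical threshold. They also obtained a nearly matching pair of
bounds for one-dimensional targets. For vector groups, Nguyen
\cite[Theorem D]{Ngu} used exponential sums to bound $N(\varphi)$ in terms of the
degrees of the defining equations. For $r\geq2$, bounds of either kind can
exceed $N(\varphi)$ by an arbitrarily large factor (Example~\ref{ex:far}).
Part (2) of the question was raised, in terms of minimal exponents, in
\cite[Section 1.3]{GH21}.

\subsection{Main results}

In Theorems \ref{thm:A}--\ref{thm:D}, the morphisms $\varphi:X\to G$ and
$\varphi_j:X_j\to G$ have smooth sources. They need not be dominant.

\subsubsection{The number of convolutions up to an additive constant}

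Let $X^{[m]}$ be the jet scheme of $K[t]/(t^m)$-points of $X$. Along a jet $x$,
the image of the right-trivialized differential $d\varphi\cdot\varphi^{-1}$ is a
$K[t]$-submodule $V_\varphi(x)\subseteq\g[t]/(t^m)$. The next invariant compares
the codimension of a submodule $L$ with the number of conditions needed to force
$V_\varphi(x)\subseteq L$.

\begin{defn}\label{def:sigma}
Let $m,\ell\geq1$. Let $T$ be a closed subvariety of the scheme of pairs
$(x,L)$, where $x\in X^{[m]}$ and $L\supseteq V_\varphi(x)$ is a submodule of
codimension $\ell$ in $\g[t]/(t^m)$. Let $c(T)$ and $c'(T)$ be the codimensions
in $X^{[m]}$ of the general non-empty fibers of the maps
\[
(x,L)\mapsto L\qquad\text{and}\qquad(x,L)\mapsto\Ad(\varphi(x))^{-1}L
\]
on $T$. We set
\[
\sigma(\varphi):=\inf_{m,\ell,T}\frac{c(T)+c'(T)}{2\ell}\in[0,\infty].
\]
\end{defn}

\begin{thmx}\label{thm:A}
Put $C(r)=2r^2(2r+1)^{r-1}$.
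\begin{enumerate}
\item If $\sigma(\varphi_j)\geq\sigma>0$ for all $j$ and $n>1/\sigma+C(r)$, then
$\varphi_1*\dots*\varphi_n$ is (FRS).
\item If the alternating convolution $\varphi*\check\varphi*\varphi*\cdots$ with
$n$ factors is (FRS), then $n\geq1/\sigma(\varphi)$.
\end{enumerate}
In particular,
\[
\frac1{\sigma(\varphi)}\leq N^{\pm}(\varphi)\leq\frac1{\sigma(\varphi)}+C(r)+1.
\]
\end{thmx}

We have $N(\varphi)=N^\pm(\varphi)$ whenever $\varphi$ and $\check\varphi$ differ
by an automorphism of $X$. In general, the use of $\check\varphi$ in the lower
bound is necessary (Example~\ref{ex:SL2}).

Under a different symmetry assumption, the answer can be read off from ideals
on $X$. View $\xi\in\g^*$ as a right-invariant $1$-form on $G$, and let
$\fa_\xi\subseteq\cO_X$ be the ideal of the zero scheme of $\varphi^*\xi$.

\begin{defn}
We set
\[
\lambda(\varphi):=\min_{0\neq\xi\in\g^*}\lct(\fa_\xi),\qquad
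\delta(\varphi):=\min_{\xi_1,\dots,\xi_r\text{ a basis of }\g^*}
\lct(\fa_{\xi_1}\cdots\fa_{\xi_r}).
\]
\end{defn}

The minima exist because $\lct$ takes finitely many values on an algebraic
family of ideals. Each of $\sigma,\delta,\lambda$ is at least
$\lct(\cJ_\varphi)$ (Remark~\ref{rem:compare}), and so is positive for dominant
$\varphi$.

We call $\varphi$ \emph{equivariant} if $G$ acts on $X$ with
$\varphi(g\cdot x)=g\varphi(x)g^{-1}$. Word maps are equivariant, and so is every
morphism to a commutative group.

\begin{thmx}\label{thm:B}~
\begin{enumerate}
\item If $\delta(\varphi_j)\geq\delta>0$ for all $j$ and $n>1/\delta+r^2$, then
$\varphi_1*\dots*\varphi_n$ is (FRS). For commutative $G$ it is enough that
$n>1/\delta+2r-1$.
\item If $\varphi$ is equivariant and $\varphi^{*n}$ is (FRS), then
$n>1/\delta(\varphi)$.
\end{enumerate}
In particular, every dominant equivariant morphism satisfies
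\[
\frac1{\delta(\varphi)}<N(\varphi)\leq\frac1{\delta(\varphi)}+r^2+1.
\]
\end{thmx}

\subsubsection{A tight bound, and higher rational singularities}

\begin{thmx}\label{thm:C}
If $\lambda(\varphi_j)\geq\lambda>0$ for all $j$, then
$\varphi_1*\dots*\varphi_n$ is (FRS) whenever
\begin{equation}\label{eq:C}
n>\dim G\cdot\min\Big\{1+\frac1\lambda,\ \frac2\lambda\Big\}.
\end{equation}
This is tight on every group $G$: if $\lambda$ or $1/\lambda$ is a positive
integer, there is a dominant $\varphi:X\to G$ with
$\lambda(\varphi)\geq\lambda$ such that $\varphi^{*n}$ is (FRS) only when
\eqref{eq:C} holds.
\end{thmx}

For instance, let $q\geq2$, and suppose that no form $\varphi^*\xi$ with
$\xi\neq0$ vanishes to order $q$ or more at a point. Then
$\lambda(\varphi)\geq1/(q-1)$, so $N(\varphi)\leq q\dim G+1$.

Write $\widetilde\alpha(Z)$ for the minimal exponent of a local complete
intersection $Z$ in a smooth complex variety (see Section~\ref{ss:minexp}).

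\begin{thmx}\label{thm:D}
Let $K=\mathbb C$ and suppose that $\sum_j\lambda(\varphi_j)>2r$. Then
$\varphi_1*\dots*\varphi_n$ is flat, and each non-empty fiber $Z$ satisfies
\[
\widetilde\alpha(Z)\geq\frac12\sum_{j=1}^n\lambda(\varphi_j).
\]
In particular, if $\varphi$ is dominant, $k\geq0$ and
$n>2(r+k)/\lambda(\varphi)$, then all fibers of $\varphi^{*n}$ have $k$-rational
singularities.
\end{thmx}

\subsubsection{The optimal hypotheses}

\begin{thmx}\label{thm:E}
Let $\varphi:X\to G$ be a morphism from a possibly singular variety. The
following are equivalent:
\begin{enumerate}
\item $\varphi^{*n}$ is (FRS) for some $n$.
\item $\varphi^{*n}$ is (FRS) for all large $n$.
\item $X$ has rational singularities, and $\varphi(X)$ is not contained in any
coset $Ha$, where $H\subsetneq G$ is a closed subgroup normalized by $a$.
\end{enumerate}
Moreover, the upper bounds in Theorems \ref{thm:A}--\ref{thm:C} hold for sources
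with rational singularities, with the invariants computed on resolutions.
\end{thmx}

\subsection{Further discussion of the main results}

The proofs in \cite{GH21,GHS} show that a pushforward measure has an
$L^{1+\epsilon}$ density and then apply Young's inequality. This does not see
the directions in which the measure is singular, and those directions matter.

\begin{example}\label{ex:far}
Let $G=(\A^2,+)$ and $\varphi(x,y)=(x,x^2+y^q)$ with $q\geq2$. Then
$\lct(\cJ_\varphi)=1/(q-1)$, so \eqref{eq:GHS} requires $n>q$. However,
$\fa_\xi=(\xi_1+2\xi_2x,\ \xi_2y^{q-1})$. Hence $\lambda(\varphi)>1$, and
Theorem~\ref{thm:C} gives $N(\varphi)\leq4$ for every $q$.
\end{example}

We use Musta\c t\u a's jet criterion for rational singularities \cite{Mus01},
which was applied to convolutions of word maps in \cite{GHb}. Let
$(x_1,\dots,x_n)$ be a jet of a fiber, centered at a critical point. The proof
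of Theorem~\ref{thm:A}(1) has three parts:
\begin{enumerate}
\item At most $r$ of the factors generate the image of the differential. We use
the equations of the fiber only on those factors (Lemma~\ref{lem:reduction}).
\item For each of the other factors, we construct a submodule which contains the
image of its differential. This submodule can be computed from the preceding
factors alone, and also from the following factors alone
(Lemma~\ref{lem:common}).
\item We show that these submodules have large codimension on average, with a
total loss independent of $n$ (Proposition~\ref{prop:main}).
\end{enumerate}

Several ideas are adapted from elsewhere. The definitions of $\lambda$ and
$\delta$ are modeled on Tian's $\alpha$-invariant and on the $\delta$-invariant
of Fujita and Odaka \cite{FO18}. The alternating construction in
Theorem~\ref{thm:A}(2) is an algebraic analogue of iterating an averaging
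operator and its adjoint, as in \cite{Chr98}. The averaging step in
Theorem~\ref{thm:C} is the usual proof of Han's inequality for entropy.

\subsection{Future questions and directions}

We do not know the best error terms in Theorems \ref{thm:A}(1) and
\ref{thm:B}(1). They cannot be smaller than $r$ (Remark~\ref{rem:error}). Can
$C(r)$ be taken polynomial in $r$? We also do not know whether, for
$\lambda(\varphi_j)<1$, the summand $\lambda(\varphi_j)/2$ in
Theorem~\ref{thm:D} can be replaced by
$\lambda(\varphi_j)/(1+\lambda(\varphi_j))$, as Theorem~\ref{thm:C} suggests.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:jets} studies
jets of convolutions, and Section~\ref{sec:main} proves the main codimension
estimate. Theorems \ref{thm:A}--\ref{thm:E} are deduced in
Section~\ref{sec:proofs}.

\subsection{Conventions}
\begin{itemize}
\item The (FRS) property can be checked after passing to an algebraic closure,
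and on fibers over closed points. A smooth source can be treated one component
at a time. Thus our upper bounds apply to the strongly dominant morphisms of
\cite{GH21}, over any field of characteristic zero.
\item We put $\lct(0)=0$, $\lct(\cO_X)=\infty$, $1/0=\infty$, $1/\infty=0$ and
$0\cdot\infty=0$.
\item We write $a_+=\max\{a,0\}$. Intervals such as $(a,b]$ consist of integers.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Generic points and submodules}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over
$K$. Given $m\geq1$, put $R=\Omega[t]/(t^m)$ and $\g_R=\g\otimes_KR$. For smooth
$X$, the jet scheme $X^{[m]}$ is a smooth variety of dimension $m\dim X$, and
$X(R)=X^{[m]}(\Omega)$. For $x\in X(R)$ and a finite tuple $b$ of
$\Omega$-points of $K$-varieties, set
\[
\cd(x/b):=m\dim X-\operatorname{trdeg}\big(K(x,b)/K(b)\big).
\]
This is the codimension of the \emph{locus} of $x$ over $\overline{K(b)}$, that
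is, of the smallest closed subset of $X^{[m]}$ defined over that field and
containing $x$. We write $\cd(x)$ when $b$ is empty. We constantly use
\begin{equation}\label{eq:chain}
\cd(x,y/b)=\cd(x/b)+\cd(y/x,b),\qquad
\cd(x/b)\leq\cd(x/b')\ \text{ if }K(b)\subseteq K(b').
\end{equation}

An $R$-submodule $L\subseteq\g_R$ is an $\Omega$-point of a Grassmannian. Put
$\ell(L)=\dim_\Omega\g_R/L$. Taking generic points in
Definition~\ref{def:sigma}, we see that $\sigma(\varphi)$ is the largest
constant such that
\begin{equation}\label{eq:sigma}
\cd(x/L)+\cd\big(x/\Ad(\varphi(x))^{-1}L\big)\geq2\sigma(\varphi)\ell(L)
\end{equation}
for all $m$, all $x\in X(R)$ and all $L\supseteq V_\varphi(x)$. Since
$V_{\check\varphi}(x)=\Ad(\varphi(x))^{-1}V_\varphi(x)$, we have
$\sigma(\check\varphi)=\sigma(\varphi)$. Multiplying $\varphi$ on the right by an
element of $G(K)$ does not change $V_\varphi$, $\sigma$, $\delta$ or $\lambda$.

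Every submodule $L$ has an \emph{adapted basis}: a basis $v_1,\dots,v_r$ of
$\g_R$ such that
\[
L=\bigoplus_i t^{e_i(L)}Rv_i,\qquad 0\leq e_1(L)\leq\dots\leq e_r(L)\leq m.
\]
It can be chosen over any field of definition of $L$. If $L\subseteq L'$, then
$e_i(L)\geq e_i(L')$ for all $i$. Put $D_i(L)=e_1(L)+\dots+e_i(L)$, so that
$D_0(L)=0$ and $D_r(L)=\ell(L)$.

\begin{lem}\label{lem:minors}
Let $P\subseteq L\subseteq\g_R$, and let $\xi_1,\dots,\xi_r$ be dual to a basis
adapted to $P$. Put $a_i=(D_i(L)-D_{i-1}(P))_+$. Then $a_i\leq m$ and
$\xi_i(L)\subseteq t^{a_i}R$.
\end{lem}

\begin{proof}
We have $a_i\leq e_i(L)\leq m$. Use the given basis to identify $\g_R$ with
$R^r$, and let $\widetilde L$ be the preimage of $L$ in $\Omega[[t]]^r$, with
standard basis $v_1,\dots,v_r$. Every $i\times i$ minor of a matrix with columns
in $\widetilde L$ is divisible by $t^{D_i(L)}$. Take the columns
$t^{e_1(P)}v_1,\dots,t^{e_{i-1}(P)}v_{i-1},v$ with $v\in\widetilde L$. The top
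minor is $t^{D_{i-1}(P)}$ times the $i$-th coordinate of $v$.
\end{proof}

\subsection{Jets, log canonical thresholds and the (FRS) property}

\begin{thm}[Musta\c t\u a]\label{thm:Mus}~
\begin{enumerate}
\item \textup{(\cite[Corollary 0.2 and Section 3]{Mus02})} Let $\fa$ be an ideal
on a smooth variety $X$, and let $a\leq m$. The set of $x\in X^{[m]}$ with
$x^*\fa\subseteq(t^a)$ has codimension at least $a\lct(\fa)$. If
$\fa\neq\cO_X$, equality holds for some $a=m\geq1$.
\item \textup{(\cite[Theorem 0.1 and Proposition 1.4]{Mus01})} A local complete
intersection variety $Z$ has rational singularities if and only if, for every
$m$, the points of $Z^{[m]}$ centered at singular points form a set of dimension
less than $m\dim Z$.
\end{enumerate}
\end{thm}

We also use the rescaling of jets from \cite[Section 1]{Mus01}, in the following
form.

\begin{lem}\label{lem:rescale}
Let $\mathcal C\subseteq X^{[m]}\times\A^1$ be closed, with fibers
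$\mathcal C_u$. Suppose that $x(t)\in\mathcal C_1$ implies
$x(ut)\in\mathcal C_u$ for all $u\in K$. Then
$\dim\mathcal C_1\leq\dim\mathcal C_0$.
\end{lem}

\begin{proof}
Let $C$ be a component of $\mathcal C_1$. The closure of
$\{(x(ut),u):x\in C,\ u\in K\}$ is an irreducible subset of $\mathcal C$ of
dimension $\dim C+1$. Its fiber over $0$ is non-empty, and so has dimension at
least $\dim C$.
\end{proof}

Let $\Phi:Y\to G$ be a morphism with $Y$ smooth, and let $y\in Y(R)$. The tangent
space of $Y^{[m]}$ at $y$ is $y^*T_Y$. After right translation, the differential
of $Y^{[m]}\to G^{[m]}$ at $y$ has image $V_\Phi(y)$, so its rank is
$mr-\ell(V_\Phi(y))$. We call $y$ \emph{critical} if $V_\Phi(y)\neq\g_R$. By
Nakayama's lemma, this means that $y(0)$ is a critical point of $\Phi$.

\begin{lem}\label{lem:FRS}~
\begin{enumerate}
\item $\Phi$ is (FRS) if and only if $\cd(y)>mr$ for every $m$ and every critical
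$y\in Y(R)$ with $\Phi(y)\in G(K)$.
\item If $\Phi$ is (FRS), then $\cd(y)>\ell(V_\Phi(y))$ for every critical
$y\in Y(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The condition says that, for each fiber $Z$, the critical jets in $Z^{[m]}$
form a set of dimension less than $m(\dim Y-r)$. It is necessary by
Theorem~\ref{thm:Mus}(2).

Conversely, assume the condition. Every component of $Z$ has dimension at least
$\dim Y-r$, so by the case $m=1$ it contains a non-critical point. Thus $\Phi$ is
flat and $Z$ is a reduced local complete intersection. The tangent space at a
singular point has dimension greater than $\dim Z$, so the case $m=2$ shows that
$Z$ is regular in codimension one. Hence $Z$ is normal, and
Theorem~\ref{thm:Mus}(2) applies to its connected components.

(2) For $g\in G^{[m]}(K)$, let $\mathcal C_u$ be the set of critical jets mapping
to $g(ut)$. By Lemma~\ref{lem:rescale} and (1), we have
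$\dim\mathcal C_1<m(\dim Y-r)$. Let $W$ be the locus of $y$ over $K$. It consists
of critical jets, so all fibers of $W\to G^{[m]}$ have dimension less than
$m(\dim Y-r)$. By generic smoothness, the image has dimension at most
$mr-\ell(V_\Phi(y))$. Adding these bounds proves the claim.
\end{proof}

\subsection{The minimal exponent}\label{ss:minexp}

We need only the following facts.

\begin{thm}\label{thm:minexp}
Let $Z\neq\emptyset$ be a subscheme of pure codimension $r$ in a smooth complex
variety $Y$, defined by $f_1,\dots,f_r$. Consider $F=\sum z_if_i$ on
$Y\times(\A^r\setminus\{0\})$, with Jacobian ideal $J_F$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{CDMO24})}
$\widetilde\alpha(Z)=\widetilde\alpha(F)$.
\item \textup{(\cite[Theorem 1.2]{CKM})}
$\widetilde\alpha(F)\geq\lct((F)+J_F^2)\geq\frac12\lct(J_F)$.
\item \textup{(\cite[Corollary 1.7]{CDMO24}, \cite[Theorem 1.1]{CDM24})} For an
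integer $k\geq0$, $Z$ is reduced with $k$-rational singularities if and only if
$\widetilde\alpha(Z)>r+k$. The case $k=0$ is that of rational singularities.
\end{enumerate}
\end{thm}

\section{Jets of convolutions of morphisms}\label{sec:jets}

We first express $\lambda$ and $\delta$ through jets. The covectors below are
allowed to depend on $t$ and on parameters.

\begin{lem}\label{lem:contact}
Let $x\in X(R)$, and let $\xi_1,\dots,\xi_s\in\g^*\otimes R$ be defined over
$K(b)$ and linearly independent modulo $t$. Suppose that
$\xi_i(V_\varphi(x))\subseteq t^{a_i}R$, with $0\leq a_i\leq m$.
\begin{enumerate}
\item If $s=1$, then $\cd(x/b)\geq\lambda(\varphi)a_1$.
\item If $s=r$, then $\cd(x/b)\geq\delta(\varphi)(a_1+\dots+a_r)$.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions on $x$ define a closed set $C(\xi)\subseteq X^{[m]}$, and it is
enough to bound its codimension. These sets form an algebraic family in $\xi$.
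By constructibility of fiber dimension, we may assume that $\xi$ is defined over
$K$. By Lemma~\ref{lem:rescale} with $\mathcal C_u=C(\xi(ut))$, we may then
replace $\xi$ by $\xi(0)$.

For constant $\xi$, the conditions read $x^*\fa_{\xi_i}\subseteq(t^{a_i})$. Take
$m'\geq\max\{m,\sum a_i\}$. The preimage of $C(\xi)$ in $X^{[m']}$ has the same
codimension, and $\prod\fa_{\xi_i}$ vanishes on its jets to order at least
$\sum a_i$. Now apply Theorem~\ref{thm:Mus}(1).
\end{proof}

\begin{rem}\label{rem:compare}
Applying Lemma~\ref{lem:contact}(2) to the duals of adapted bases gives
$\sigma(\varphi)\geq\frac12(\delta(\varphi)+\delta(\check\varphi))$. Since
$\cJ_{\check\varphi}=\cJ_\varphi\subseteq\fa_{\xi_1}\cdots\fa_{\xi_r}$ for every
basis, all three invariants are at least $\lct(\cJ_\varphi)$. Finally,
$1/\lct(\fa\mathfrak b)\leq1/\lct(\fa)+1/\lct(\mathfrak b)$ gives
$\delta(\varphi)\geq\lambda(\varphi)/r$.
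\end{rem}

Now let $\Phi=\varphi_1*\dots*\varphi_n$, with smooth sources, and let
$x=(x_1,\dots,x_n)$ with $x_j\in X_j(R)$. Put
\[
g_0=1,\qquad g_j=g_{j-1}\varphi_j(x_j),\qquad
V_j=\Ad(g_{j-1})V_{\varphi_j}(x_j).
\]
For a set $S$ of indices, write $x_S=(x_j)_{j\in S}$ and
$V_S=\sum_{j\in S}V_j$. By the Leibniz rule, $V_S$ is the image of the partial
differential of $\Phi$ in the variables $x_S$. In particular,
$V_\Phi(x)=V_{[1,n]}$.

\begin{prop}\label{prop:super}
We have $\lambda(\Phi)\geq\sum_j\lambda(\varphi_j)$.
\end{prop}

\begin{proof}
Suppose that $0\neq\xi\in\g^*$ vanishes on $V_\Phi(x)$. Then
$\xi\circ\Ad(g_{j-1})$ vanishes on $V_{\varphi_j}(x_j)$ and is defined over
$K(x_{[1,j)})$. By \eqref{eq:chain} and Lemma~\ref{lem:contact}(1),
\[
\cd(x)=\sum_j\cd(x_j/x_{[1,j)})\geq m\sum_j\lambda(\varphi_j).
\]
Conclude by the equality case of Theorem~\ref{thm:Mus}(1).
\end{proof}

\begin{defn}
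We call $x$ a \emph{critical loop} if $g_n=1$ and
$\ell_0:=\ell(V_\Phi(x))>0$. In this case we extend $\varphi_j,x_j,g_j,V_j$
periodically to all $j\in\Z$.
\end{defn}

The recursion for $g_j$ then holds for all $j\in\Z$. Consequently, for all $j$
and all $k\geq0$,
\begin{equation}\label{eq:defined}
\begin{aligned}
&\Ad(g_{j-1})^{-1}V_{[j-k,j)}&&\text{is defined over }K(x_{[j-k,j)}),\\
&\Ad(g_{j})^{-1}V_{(j,j+k]}&&\text{is defined over }K(x_{(j,j+k]}).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:reduction}
Suppose that for every $h\in G(K)$, every $m$ and every critical loop $x$ of
$(\varphi_1,\dots,\varphi_{n-1},\varphi_nh^{-1})$, there is a set
$I\subseteq\Z/n\Z$ with
\begin{equation}\label{eq:goal}
\cd(x_{I^c})>\ell(V_I).
\end{equation}
Then $\Phi$ is (FRS).
\end{lem}

\begin{proof}
These loops are the critical jets of the fibers of $\Phi$. Fixing $x_{I^c}$ gives
a morphism $\prod_{j\in I}X_j^{[m]}\to G^{[m]}$ defined over $K(x_{I^c})$. Its
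differential at $x_I$ has rank $mr-\ell(V_I)$, and the locus of $x_I$ over
$\overline{K(x_{I^c})}$ lies in its fiber over $1$. Hence
$\cd(x_I/x_{I^c})\geq mr-\ell(V_I)$. Together with \eqref{eq:goal} this gives
$\cd(x)>mr$, and Lemma~\ref{lem:FRS}(1) applies.
\end{proof}

\begin{prop}\label{prop:interval}
Let $x$ be a critical loop, and let $J=(a,a+k]$ with $0\leq k\leq n$.
\begin{enumerate}
\item If $k=r$ and all $\lambda(\varphi_j)\geq\lambda$, then
$\cd(x_J)\geq\lambda\,\ell(V_J)$.
\item If all $\delta(\varphi_j)\geq\delta$, then
$\cd(x_J)\geq\delta(k-r+1)\ell_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j\in J$ and $1\leq i\leq r$, put
\[
a_{i,j}=\big(D_i(V_{(a,j]})-D_{i-1}(V_{(a,j-1]})\big)_+.
\]
Apply Lemma~\ref{lem:minors} to $P=\Ad(g_{j-1})^{-1}V_{(a,j-1]}$ and
$L=P+V_{\varphi_j}(x_j)$. By \eqref{eq:defined}, we get a basis
$\xi_1,\dots,\xi_r$ defined over $K(x_{(a,j)})$ with
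$\xi_i(V_{\varphi_j}(x_j))\subseteq t^{a_{i,j}}R$. In the two respective cases,
Lemma~\ref{lem:contact} gives
\[
\cd(x_j/x_{(a,j)})\geq\lambda\max_ia_{i,j},\qquad
\cd(x_j/x_{(a,j)})\geq\delta\sum_ia_{i,j}.
\]
The left sides add up to $\cd(x_J)$. For each $p\in[a,a+k-r]$, the sum along a
diagonal telescopes:
\[
\sum_{i=1}^ra_{i,p+i}\geq D_r(V_{(a,p+r]})=\ell(V_{(a,p+r]})\geq\ell_0.
\]
Taking $p=a$ proves (1). Part (2) is trivial for $k<r$, and otherwise follows by
summing over these $k-r+1$ disjoint diagonals.
\end{proof}

\section{Main codimension estimate}\label{sec:main}

In Proposition~\ref{prop:interval}, the conditions on $x_j$ are determined by the
preceding factors. To use \eqref{eq:sigma}, we need a single submodule which is
determined from either side. In the next lemma, the $P_i$ stand for the preceding
factors and the $Q_i$ for the following ones.

\begin{lem}\label{lem:common}
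Let $V$, $0=P_0\subseteq\dots\subseteq P_{r-1}$ and
$0=Q_0\subseteq\dots\subseteq Q_{r-1}$ be submodules of $\g_R$. Put
$S_i=P_i+V+Q_i$ and
\[
f_i=e_i(S_{i-1})\quad(1\leq i\leq r),\qquad
\epsilon_i=\big(\max\{e_i(P_i),e_i(Q_i)\}-f_i\big)_+\quad(1\leq i<r).
\]
There is a submodule $\Lambda\supseteq V$ with the following properties:
\begin{enumerate}
\item $\ell(\Lambda)\geq\sum_if_i-r\sum_i\epsilon_i$.
\item Let $\gamma$ be an $R$-linear automorphism of $\g_R$, and let
$K\subseteq K'\subseteq\Omega$ be a field. If all $\gamma P_i$ are defined over
$K'$, or all $\gamma Q_i$ are, then so is $\gamma\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\leq i<r$, let $A_i$, $B_i$ and $T_i$ be obtained by adding
$t^{f_{i+1}}\g_R$ to $P_i$, $Q_i$ and $S_i$ respectively. Note that
$A_0=B_0=T_0=t^{f_1}\g_R$. We first show that
\begin{equation}\label{eq:deep}
T_i\cap t^{f_i+\epsilon_i}\g_R\subseteq A_i\qquad(1\leq i<r).
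\end{equation}
Write $\g_R=F\oplus F'$, where $F$ is spanned by the first $i$ vectors of a basis
adapted to $S_i$, and $F'$ by the others. Since $f_{i+1}=e_{i+1}(S_i)$,
\[
t^{f_{i+1}}\g_R\subseteq A_i\subseteq T_i\subseteq F\oplus t^{f_{i+1}}F'.
\]
Thus $A_i=(A_i\cap F)\oplus t^{f_{i+1}}F'$, and the exponents of $A_i\cap F$ in
$F$ are $e_1(A_i),\dots,e_i(A_i)$. They are at most
$e_i(P_i)\leq f_i+\epsilon_i$. Hence $A_i$ contains
$t^{f_i+\epsilon_i}F\oplus t^{f_{i+1}}F'$, which proves \eqref{eq:deep}.

Define $M_0=T_0$ and $M_i=T_i\cap t^{\epsilon_i}M_{i-1}$. We claim that
$M_i\subseteq A_i$. By induction, any $v\in M_i$ lies in
\[
t^{\epsilon_i}A_{i-1}\subseteq P_i+t^{f_i+\epsilon_i}\g_R.
\]
Write $v=p+v'$ accordingly. Then $v'=v-p\in T_i$, so $v'\in A_i$ by
\eqref{eq:deep}, and therefore $v\in A_i$. By symmetry, $M_i\subseteq B_i$. It
follows that
\begin{equation}\label{eq:twosides}
M_i=A_i\cap t^{\epsilon_i}M_{i-1}=B_i\cap t^{\epsilon_i}M_{i-1}.
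\end{equation}

Put $\epsilon=\sum_i\epsilon_i$ and
$\Lambda=\{v\in\g_R:t^\epsilon v\in M_{r-1}\}$. Since $V\subseteq T_i$ for all
$i$, induction gives $t^{\epsilon_1+\dots+\epsilon_i}V\subseteq M_i$. So
$V\subseteq\Lambda$. Since $M_{r-1}\subseteq T_{i-1}$, we have
\[
e_i(\Lambda)\geq e_i(M_{r-1})-\epsilon\geq e_i(T_{i-1})-\epsilon=f_i-\epsilon,
\]
which gives (1). By \eqref{eq:twosides}, $\Lambda$ is obtained from $\g_R$ and
the $P_i$ by sums, intersections, and images and preimages under powers of $t$.
The same holds with the $Q_i$. These operations commute with $\gamma$ and
preserve fields of definition, which gives (2).
\end{proof}

The losses $\epsilon_i$ will be controlled on average by the following lemma.

\begin{lem}\label{lem:average}
Let $f:\Z/n\Z\to\Z_{\geq0}$, $s\in\Z$ and $M\geq1$. Put
$f^*(j)=\min_{1\leq p\leq M}f(j+ps)$. Then
\[
\sum_j\big(f^*(j)-f(j)\big)_+\leq\frac1M\sum_jf(j).
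\]
\end{lem}

\begin{proof}
For an integer $\theta\geq0$, let $E_\theta=\{j:f(j)\leq\theta<f^*(j)\}$. The map
$(j,p)\mapsto j+ps$ sends $E_\theta\times[1,M]$ into $\{f>\theta\}$. It is
injective: if $j+ps=j'+p's$ with $p>p'$, then $f(j')\geq f^*(j)>\theta$, contrary
to $j'\in E_\theta$. Thus $M|E_\theta|\leq|\{f>\theta\}|$. Sum over $\theta$.
\end{proof}

\begin{prop}\label{prop:main}
Suppose that all $\sigma(\varphi_j)\geq\sigma>0$. Let $x$ be a critical loop, and
let $I\subseteq\Z/n\Z$ with $1\leq|I|\leq r$. Then
\[
\cd(x_{I^c})\geq\sigma\,(n-C(r))\,\ell_0.
\]
\end{prop}

\begin{proof}
Put $d_i=e_i(V_\Phi(x))$, so that $\sum_id_i=\ell_0$, and put
$W_S=V_S+t^{\ell_0}\g_R$. As $t^{\ell_0}\g_R\subseteq W_S\subseteq V_\Phi(x)$,
we have $d_i\leq e_i(W_S)\leq\ell_0$ for every $S$. Let $b_i=(2r+1)^i-1$. For
each $j\in\Z/n\Z$, apply Lemma~\ref{lem:common} to
\[
V=W_{\{j\}},\qquad P_i=W_{[j-b_i,j)},\qquad Q_i=W_{(j,j+b_i]}\qquad(1\leq i<r).
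\]
We obtain a submodule $\Lambda_j\supseteq V_j$ and integers $f_i(j)$ and
$\epsilon_i(j)$, where $f_i(j)=e_i(W_{[j-b_{i-1},j+b_{i-1}]})$.

\emph{Step 1: the $\Lambda_j$ have large codimension on average.}
Fix $i<r$ and let $s=b_{i-1}+1$, so that $b_i=2rs+b_{i-1}$. For $1\leq p\leq2r$,
the intervals of radius $b_{i-1}$ around $j-ps$ and $j+ps$ lie in $[j-b_i,j)$ and
$(j,j+b_i]$ respectively. Hence
\[
e_i(P_i)\leq\min_{1\leq p\leq2r}f_i(j-ps),\qquad
e_i(Q_i)\leq\min_{1\leq p\leq2r}f_i(j+ps).
\]
Apply Lemma~\ref{lem:average} to $f_i-d_i$, with $M=2r$ and with each of the
steps $s$ and $-s$. This gives
\[
r\sum_j\epsilon_i(j)\leq\sum_j\big(f_i(j)-d_i\big).
\]
Therefore the numbers $w(j)=\sum_if_i(j)-r\sum_i\epsilon_i(j)$ satisfy
\[
\sum_jw(j)\geq n\ell_0,\qquad w(j)\leq r\ell_0,\qquad w(j)\leq\ell(\Lambda_j).
\]
Call $j$ \emph{good} if $[j-b_{r-1},j+b_{r-1}]$ does not meet $I$ modulo $n$. At
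most $r(2b_{r-1}+1)\leq C(r)/r$ indices are not good. Thus
\begin{equation}\label{eq:good}
\sum_{j\text{ good}}\ell(\Lambda_j)\geq(n-C(r))\ell_0.
\end{equation}

\emph{Step 2: counting conditions in both directions.}
Split $I^c$ into maximal cyclic intervals, and let $J=(a,b)$ be one of them.
Applying \eqref{eq:chain} from the left and from the right gives
\[
2\cd(x_J)=\sum_{j\in J}\big(\cd(x_j/x_{(a,j)})+\cd(x_j/x_{(j,b)})\big).
\]
Let $j\in J$ be good, and put
$L=\Ad(g_{j-1})^{-1}\Lambda_j\supseteq V_{\varphi_j}(x_j)$. By
\eqref{eq:defined} and Lemma~\ref{lem:common}(2), the submodule $L$ is defined
over $K(x_{(a,j)})$, while
\[
\Ad(\varphi_j(x_j))^{-1}L=\Ad(g_j)^{-1}\Lambda_j
\]
is defined over $K(x_{(j,b)})$. By \eqref{eq:sigma}, the $j$-th summand is at
least $2\sigma\ell(\Lambda_j)$. The other summands are non-negative. Since
$\cd(x_{I^c})\geq\sum_J\cd(x_J)$, the proposition follows from \eqref{eq:good}.
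\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The hypotheses of the upper bounds are unchanged by right translation of
$\varphi_n$. So, when using Lemma~\ref{lem:reduction}, it is enough to verify
\eqref{eq:goal} for an arbitrary critical loop.

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of the upper bounds]
Let $x$ be a critical loop. The module $V_\Phi(x)$ is generated by at most $r$
elements. By Nakayama's lemma, there is a set $I$ of size $s\in[1,r]$ with
$V_I=V_\Phi(x)$. We must show that $\cd(x_{I^c})>\ell_0$.

For Theorem~\ref{thm:A}(1), this follows from Proposition~\ref{prop:main}.

For Theorem~\ref{thm:B}(1), write $I^c$ as a union of $s$ cyclic intervals,
possibly empty, of total length $n-s$. Proposition~\ref{prop:interval}(2) gives
\[
\cd(x_{I^c})\geq\delta\big(n-s-s(r-1)\big)\ell_0\geq\delta(n-r^2)\ell_0>\ell_0.
\]
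If $G$ is commutative, we may reorder the factors so that $I^c$ is a single
interval. Then $\cd(x_{I^c})\geq\delta(n-2r+1)\ell_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Let $\Phi=\psi_1*\dots*\psi_n$ be the alternating convolution, with
$\psi_1=\varphi$. Let $y\in X(R)$ and $V_\varphi(y)\subseteq L\subsetneq\g_R$.
Put
\[
L'=\Ad(\varphi(y))^{-1}L,\qquad c=\cd(y/L),\qquad c'=\cd(y/L').
\]
We show that $n(c+c')/2>\ell(L)$. For odd $n$, exchanging $\varphi$ and
$\check\varphi$ changes $\Phi$ only by inversion on $G$ and reversal of the
variables. So in that case we may assume that $c\leq c'$.

Starting from $L_0=L$, we choose $x_j$ inductively and put
$L_j=\Ad(\psi_j(x_j))^{-1}L_{j-1}$. For odd $j$, the point $L_{j-1}$ has the same
locus over $K$ as $L$. Choose $x_j$ such that $(x_j,L_{j-1})$ has the same locus
as $(y,L)$, and such that $x_j$ is algebraically independent of
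$(L_0,x_{[1,j)})$ over $K(L_{j-1})$. Then $\cd(x_j/L_0,x_{[1,j)})=c$, and $L_j$
has the same locus as $L'$. For even $j$, do the same with $(y,L')$. Then
$\cd(x_j/L_0,x_{[1,j)})=c'$, and $L_j$ has the same locus as $L$.

For every $j$ we have
$V_{\psi_j}(x_j)\subseteq L_{j-1}=\Ad(g_{j-1})^{-1}L$. Hence
$V_\Phi(x)\subseteq L$, and Lemma~\ref{lem:FRS}(2) gives
\[
\ell(L)<\cd(x)\leq\cd(x/L_0)=\lceil n/2\rceil c+\lfloor n/2\rfloor c'
\leq n(c+c')/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
We may assume that $\delta(\varphi)<\infty$. Choose a basis $\xi_1,\dots,\xi_r$
computing $\delta(\varphi)$. By Theorem~\ref{thm:Mus}(1), there are $m$ and
$y\in X(R)$ with $y^*(\prod\fa_{\xi_i})=0$ and $\cd(y)=m\delta(\varphi)$. Write
$y^*\fa_{\xi_i}=t^{a_i}R$ with $a_i\leq m$. The submodule
\[
L=\{v\in\g_R:\xi_i(v)\in t^{a_i}R\text{ for all }i\}
\]
is defined over $K$, contains $V_\varphi(y)$, and has $\ell(L)=\sum a_i\geq m$.

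Let $y_1,\dots,y_n$ be independent generic points of the locus of $y$. Define
$x_j=g_{j-1}^{-1}\cdot y_j$ recursively. Then $K(x)=K(y_1,\dots,y_n)$, so
$\cd(x)=nm\delta(\varphi)$. Equivariance gives
$V_j=\Ad(g_{j-1})V_\varphi(x_j)=V_\varphi(y_j)\subseteq L$. By
Lemma~\ref{lem:FRS}(2), we conclude that $nm\delta(\varphi)>m$.
\end{proof}

\begin{example}\label{ex:SL2}
Let $G=\mathrm{SL}_2$, $q\geq2$, $X=\{(g,s)\in G\times\A^1:g_{11}=s^q\}$ and
$\varphi(g,s)=g$. This cover is branched along the smooth divisor
$\{g_{11}=0\}=B^-w=wB$, where $B$ and $B^-$ are opposite Borel subgroups and $w$
represents the non-trivial Weyl element. At a critical point,
$V_\varphi=\mathfrak b^-$ and $V_{\check\varphi}=\mathfrak b$. Since
$\mathfrak b+\mathfrak b^-=\g$, the morphism $\varphi^{*2}$ is smooth, so
$N(\varphi)\leq2$.

On the other hand, take $m=q-1$, a generic jet with $s\in tR$, and
$L=\mathfrak b^-\otimes R$. Both codimensions in \eqref{eq:sigma} equal $1$,
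while $\ell(L)=q-1$. Hence $N^\pm(\varphi)\geq1/\sigma(\varphi)\geq q-1$.
\end{example}

\subsection{Proof of Theorems \ref{thm:C} and \ref{thm:D}}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\Phi:Y\to G$ be the convolution. By Proposition~\ref{prop:super}, we have
$\lambda(\Phi)\geq\sum_j\lambda(\varphi_j)>2r$.

Let $y\in Y(\Omega)$ be a critical point, and let $\xi\neq0$ vanish on
$V_\Phi(y)$. Lemma~\ref{lem:contact}(1) with $m=1$ gives
$\cd(y)\geq\cd(y/\xi)-r>r$. So every component of every fiber contains a
non-critical point, and $\Phi$ is flat.

Let $Z=\Phi^{-1}(h)$. Choose \'etale coordinates $u_1,\dots,u_r$ on a
neighborhood of $h$ whose only common zero is $h$. Working locally on $Y$, form
$F=\sum z_i\,(u_i\circ\Phi)$ as in Theorem~\ref{thm:minexp}. Suppose that $J_F$
vanishes along an $R$-point $(y,z)$. The $z$-derivatives give $\Phi(y)=h$. The
$y$-derivatives then say that the right translate of $\sum z_i\,du_i|_h$ vanishes
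on $V_\Phi(y)$. This covector is non-zero modulo $t$ and defined over $K(z)$.
Hence
\[
\cd(y,z)\geq\cd(y/z)\geq m\lambda(\Phi).
\]
Thus $\lct(J_F)\geq\lambda(\Phi)$, and Theorem~\ref{thm:minexp} completes the
proof.
\end{proof}

Flatness and the inequality $\lct(J_F)>2r$ were proved here over any $K$. By the
Lefschetz principle, this inequality implies over any $K$ that $Z$ is reduced
with rational singularities. So, over any $K$,
\begin{equation}\label{eq:2r}
\sum_j\lambda(\varphi_j)>2r\quad\Longrightarrow\quad
\varphi_1*\dots*\varphi_n\text{ is (FRS)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $\lambda\geq1$ the upper bound is \eqref{eq:2r}. Assume that $\lambda<1$.
Then $n>2r$ and $(n-r)\lambda>r$. Let $x$ be a critical loop, and put
\[
c_k=\frac1n\sum_{j=1}^n\cd(x_j/x_{(j-k,j)})\qquad(1\leq k\leq n).
\]
By \eqref{eq:chain}, the sequence $c_k$ is non-decreasing, and $c_1+\dots+c_k$ is
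the average of $\cd(x_J)$ over the cyclic intervals $J$ of length $k$. Write
$\mathbb E$ for the average over the cyclic intervals $I$ of length $r$. By
Proposition~\ref{prop:interval}(1),
\[
\mathbb E\cd(x_{I^c})=\sum_{k\leq n-r}c_k\geq\frac{n-r}r\sum_{k\leq r}c_k
\geq\frac{(n-r)\lambda}r\,\mathbb E\,\ell(V_I)>\mathbb E\,\ell(V_I).
\]
So some $I$ satisfies \eqref{eq:goal}, and the upper bound follows.

We turn to tightness. The construction is related to the example for vector
groups in \cite[Section 3]{GH21}. Let $q\geq2$. Choose an open set $U\ni1$ in $G$
and an \'etale map $u:U\to\A^r$ with $u^{-1}(0)=\{1\}$. Form the fiber product of
$u$ with
\[
\A^r\to\A^r,\qquad(s,z_2,\dots,z_r)\mapsto s^q(1,z_2,\dots,z_r).
\]
It is smooth, with \'etale coordinates $s,z_2,\dots,z_r$. Let $X$ be the
component containing $\{s=0\}\cong\A^{r-1}$, and let $\varphi:X\to G$ be the
projection. This map is \'etale where $s\neq0$.

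For $\xi\neq0$, write $\xi=\sum a_i\,du_i$. The $a_i$ have no common zero, and
\[
\fa_\xi=s^{q-1}(f,sa_2,\dots,sa_r),\qquad f=a_1+\sum_{i\geq2}a_iz_i.
\]
Consider a point with $s=0$. If $f\neq0$ there, the ideal is locally
$(s^{q-1})$. Otherwise $a_i(1)\neq0$ for some $i\geq2$. Then $s,f$ are part of a
coordinate system, and the ideal is locally $s^{q-1}(s,f)$, with threshold
$\min\{\frac1{q-1},\frac2q\}=\frac1{q-1}$. Hence $\lambda(\varphi)=1/(q-1)$.

Take $m=q$, and let $x_1,\dots,x_n$ be independent generic jets with $s\in tR$.
Then $\varphi(x_j)=1$ and $V_j\subseteq t\g_R$, so $x$ is a critical loop with
$\cd(x)=n$. By Lemma~\ref{lem:FRS}(1), $\varphi^{*n}$ is (FRS) only if $n>qr$.
This is tightness for $\lambda=1/(q-1)$.

For an integer $\lambda=k$, take $q=2$ and $\psi=\varphi^{*k}$. Then
$\lambda(\psi)\geq k$ by Proposition~\ref{prop:super}, and $\psi^{*n}$ is (FRS)
only if $nk>2r$.
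\end{proof}

\begin{rem}\label{rem:error}
The computation of $\fa_\xi$ above also applies to left-invariant forms, so
$\lambda(\check\varphi)=1/(q-1)$. By Remark~\ref{rem:compare}, both
$1/\delta(\varphi)$ and $1/\sigma(\varphi)$ are at most $qr-r$. Since
$\varphi^{*qr}$ is not (FRS), the error terms in Theorems \ref{thm:A}(1) and
\ref{thm:B}(1) cannot be smaller than $r$, on any group.
\end{rem}

\begin{rem}
Lemma~\ref{lem:reduction} also recovers \eqref{eq:GHS}. Indeed,
Theorem~\ref{thm:Mus}(1) gives $\cd(x_j)\geq\lct(\cJ_\varphi)\ell(V_j)$, and one
takes $I=\{i\}$ with $\ell(V_i)$ minimal.
\end{rem}

\subsection{Proof of Theorem \ref{thm:E}}

We use two known results. By Elkik \cite[Th\'eor\`eme 5]{Elk78}, the source of an
(FRS) morphism to a smooth variety has rational singularities. By Kov\'acs
\cite[Theorem 1]{Kov00}, if $p:\widetilde Z\to Z$ is a morphism of varieties,
$\widetilde Z$ has rational singularities, and
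$\cO_Z\to\mathbf Rp_*\cO_{\widetilde Z}$ has a left inverse, then $Z$ has
rational singularities.

\begin{lem}\label{lem:descent}
Let $Y$ have rational singularities, let $p:\widetilde Y\to Y$ be a resolution,
and let $\Phi:Y\to G$ be a morphism. If $\Phi\circ p$ is (FRS), then so is
$\Phi$.
\end{lem}

\begin{proof}
Let $Z$ and $\widetilde Z$ be the fibers of $\Phi$ and $\Phi\circ p$ over
$h\in G(K)$. Work over a neighborhood of $h$, and let $\mathcal K$ be the
pullback to $Y$ of the Koszul resolution of the point $h$. Since $\Phi\circ p$ is
flat, $p^*\mathcal K$ resolves $\cO_{\widetilde Z}$. The projection formula and
the equality $\mathbf Rp_*\cO_{\widetilde Y}=\cO_Y$ give
\[
\mathcal K\simeq\mathbf Rp_*\cO_{\widetilde Z}.
\]
The left side has cohomology in degrees $\leq0$, and the right side in degrees
$\geq0$. So $\mathcal K$ resolves $\cO_Z$, and $\Phi$ is flat along $Z$ by the
local criterion of flatness. Moreover, $\cO_Z\to\mathbf Rp_*\cO_{\widetilde Z}$ is
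an isomorphism. In particular $Z$ is normal, and Kov\'acs's theorem applies to
each of its components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By the K\"unneth formula, a product of varieties with rational singularities has
rational singularities. So the last assertion of the theorem follows from
Lemma~\ref{lem:descent}. Clearly (2) implies (1).

Assume (1). By Elkik's theorem, $X^n$ has rational singularities. So does its
open subset $X\times(X^{\mathrm{sm}})^{n-1}$, and hence so does $X$. If
$\varphi(X)\subseteq Ha$ with $H$ and $a$ as in (3), then the image of
$\varphi^{*n}$ lies in $Ha^n$, contradicting flatness. This proves (3).

Assume (3). A classical dimension argument shows that $\varphi^{*r}$ is dominant.
Let $A_k$ be the closure of the image of $\varphi^{*k}$, with $A_0=\{1\}$. If
$A_r\neq G$, then $\dim A_k=\dim A_{k+1}<r$ for some $k$. Fix $a\in\varphi(X)$.
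By irreducibility, $aA_k=A_{k+1}=A_ka$, and by induction $A_{k+j}=a^jA_k$ for all
$j\geq0$. Thus the closed set $H=A_ka^{-k}$ contains $1$, is normalized by $a$,
and satisfies $HH\subseteq A_{2k}a^{-2k}=H$. It is therefore a proper subgroup.
Since $\varphi(X)a^k\subseteq A_{k+1}=Ha^{k+1}$, we get
$\varphi(X)\subseteq Ha$, a contradiction.

Let $\psi$ be the composition of $\varphi$ with a resolution of $X$. Then
$\psi^{*r}$ is dominant, so $\lambda(\psi^{*r})>0$. By
Proposition~\ref{prop:super}, we have
$\lambda(\psi^{*n})\geq\lfloor n/r\rfloor\lambda(\psi^{*r})>2r$ for all large
$n$. Now \eqref{eq:2r} and Lemma~\ref{lem:descent} give (2).
\end{proof}

\end{document}
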